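\documentclass[12pt]{iopart}

\newcommand{\kf}{\kappa_{\rm f}}
\newcommand{\kw}{\kappa_{\rm W}}
\newcommand{\kz}{\kappa_{\rm Z}}
\newcommand{\kv}{\kappa_{\rm V}}
\newcommand{\Bn}{B_{\rm new}}
\newcommand{\GH}{\Gamma_{\rm H}}
\newcommand{\GSM}{\Gamma_{\rm SM}}
\newcommand{\Hpp}{{\rm H}^{++}}

\begin{document}

\title[Higgs Boson Limits for General Higgs Sectors]
{Higgs Boson Production and Decay Limits for General Higgs Sectors at the LHC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Limits on Higgs boson production, and on Higgs boson decays into Supersymmetric or other new
particles, are extended to Higgs sectors with any number of singlets and of multiplets larger than
doublets. The allowed region of the Higgs boson couplings to W bosons and fermions is determined
exactly at tree level as a function of $D$, the summed squared coupling of the doubly-charged Higgs
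bosons to W pairs. For a common coupling factor, the known limit $\kappa^2\le 1+D$ is replaced by
$\kappa^2\le 1/(1-D/3)$. If the LHC search for $\rm H^{++}\to W^+W^+$ applies, published data then
limit the branching ratio into new particles to 22\% and the total width to 5.9~MeV. For one
doublet and unrelated couplings, the width limit is 6.5~MeV. For these models the limits are stronger
than those from the known sum rules and from off-shell Higgs boson production.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Higgs boson production is one of the main ways to look for new particles at colliders. The limits
from LEP and from the early Tevatron Run-II were reviewed in Ref.~\cite{sopczak}, together with the
prospects for the LHC. A Higgs boson H of 125~GeV has since been discovered~\cite{discovery}, and its
overall event rate agrees with the Standard Model (SM) within an uncertainty of 5\%~\cite{atlas26}.

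One restriction noted in Ref.~\cite{sopczak} remains. Rates determine only ratios of couplings, since
larger couplings can be compensated by decays into unobserved particles. Limits on the production
cross section, on the branching ratio $\Bn$ into new particles and on the total width $\GH$ therefore
need further input. Existing results are collected in Table~\ref{tab:old}, where $\kappa$ denotes a
coupling divided by its SM value.

The usual input is $\kv\le1$ for $\rm V=W,Z$~\cite{extraction}. It holds for Higgs doublets and
singlets, but not for larger multiplets. Off-shell production~\cite{caola,atlas26,cms24,cms26} avoids
this assumption. However, the additional scalars of the larger multiplets contribute to the same
process and can weaken the limit~\cite{logan,stylianou}. They also contribute to the electroweak
precision observables, from which $\kv$ can otherwise be constrained~\cite{gfitter}.

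The limit known for general multiplets is $\kw^2\le1+D$, where $D$ measures the vector boson fusion
(VBF) rate of doubly-charged Higgs bosons. It follows from a sum rule of Gunion, Haber and
Wudka~\cite{ghw}, see also Refs.~\cite{falkowski,grinstein}. The idea of limiting $\kv$ with like-sign
W pairs is taken from Refs.~\cite{chiang,lr}. The closest earlier work is that of Logan and
Rentala~\cite{lr}, who used $\kv^2\le1+5D/6$ for the Georgi-Machacek (GM) model~\cite{gm} and its
custodially symmetric generalizations.

\begin{table}[htb]
\renewcommand{\arraystretch}{1.2}
\caption{Existing limits. The numerical limits are at 95\% CL. $B_{\rm inv}$ and $B_{\rm u}$ are the
invisible and undetected parts of $\Bn$.\label{tab:old}}
\begin{center}
\begin{tabular}{l|c|r}
Method & source & limit \\ \hline
Rates with $\kv\le1$ & ATLAS~\cite{atlas22} & $B_{\rm inv}<0.13$, $B_{\rm u}<0.12$ \\ \hline
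Off-shell production & ATLAS~\cite{atlas26,anatomy} & $B_{\rm u}<0.32$ \\
                     & CMS~\cite{cms24} & $\GH<7.3$ MeV \\ \hline
Interference in $\rm H\to\gamma\gamma$ & CMS~\cite{russell} & $\GH<92$ MeV \\ \hline
Sum rule, general multiplets & \cite{ghw} & $\kw^2\le1+D$ \\
Sum rule, custodial symmetry & \cite{falkowski,lr} & $\kv^2\le1+5D/6$
\end{tabular}
\end{center}
\end{table}

It is shown here that $D$ limits the couplings to fermions as well, whatever the larger multiplets
are and without custodial symmetry. The main result is that for $0<D<2$
\begin{equation}
\kw^2+(2-D)\left[\kf^2+\frac{(\kw-\kf)^2}{D}\right]\le 3 ,
\label{eq:main}
\end{equation}
and that no smaller region is valid for all such models. The numerical limits are interpretations
of published measurements, under conditions on the $\Hpp$ boson which are listed in Sec.~3.1.

The derivation is given in Sec.~2, which covers the couplings (Sec.~2.1), the doubly-charged Higgs
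bosons (Sec.~2.2), the allowed region (Sec.~2.3) and models which fill it (Sec.~2.4).
In Sec.~3 the $\Hpp$ search (Sec.~3.1) is used to limit decays into new particles (Sec.~3.2), gluon
fusion and the width (Sec.~3.3), and other Higgs bosons (Sec.~3.4). A comparison follows in Sec.~3.5.
Section~4 contains consequences for future searches.

\section{Higgs Bosons in General Multiplets}

\subsection{Production and Decay}

The following models are considered.
\begin{itemize}
\item The electroweak group $\rm SU(2)\times U(1)$ is broken to electromagnetism by scalar multiplets
with canonical kinetic terms. The scalar potential is arbitrary, and so are the numbers of singlets
and of multiplets with isospin $T\ge1$.
\item The vacuum expectation values (vevs) satisfy
$\rho=m_{\rm W}^2/(m_{\rm Z}^2\cos^2\theta_{\rm W})=1$.
\item Up-type quarks, down-type quarks and charged leptons each obtain their masses from one doublet,
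and no other doublet has a vev. This includes one doublet, as in the SM, and two doublets, as in
Supersymmetry.
\end{itemize}
The coupling factors are evaluated at tree level, as in Refs.~\cite{ghw,grinstein,lr}.

Let multiplet $k$ have isospin $T_k$ and hypercharge $Y_k$, with $Q=T_3+Y$. After a choice of phase,
the real part of its neutral component is $(v_k+h_k)/\sqrt2$. For a real multiplet it is $v_k+h_k$.
Only non-singlet multiplets with $v_k\ne0$ are included in the sums, so that $|Y_k|\le T_k$.
With $v=246$~GeV, define
\begin{equation}
a_k=2\left[T_k(T_k+1)-Y_k^2\right],\qquad b_k=4Y_k^2,\qquad p_k=v_k^2/v^2 .
\end{equation}
A doublet has $a=b=1$. The kinetic terms contain
\begin{equation}
\frac{g^2}{4}\sum_k\left[a_kW^+_\mu W^{-\mu}+\frac{b_k}{2\cos^2\theta_{\rm W}}Z_\mu Z^\mu\right](v_k+h_k)^2 .
\label{eq:kin}
\end{equation}
The W mass and $\rho=1$ therefore require
\begin{equation}
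\sum_k a_kp_k=1,\qquad \sum_k b_kp_k=1 .
\label{eq:masses}
\end{equation}
The contribution of the doublets to either sum is called $c^2$.

Let $n_k$ be the component of the mass eigenstate H along $h_k$. Then $|n|\le1$, which allows for
singlet and CP-odd admixtures. From Eq.~(\ref{eq:kin}),
\begin{equation}
\kw=n\cdot w,\qquad w_k=a_kv_k/v .
\end{equation}
Fermions which obtain their mass from doublet $k$ have the scalar coupling factor $n_kv/v_k$.
The average of these factors with the weights $p_k/c^2$ is
\begin{equation}
\kf=n\cdot f ,
\end{equation}
where $f_k=v_k/(c^2v)$ for doublets and $f_k=0$ otherwise. If all fermions have the same factor, as
they do for one doublet, this factor is $\kf$. The definitions give
\begin{equation}
|f|^2=1/c^2,\qquad f\cdot w=1 .
\label{eq:ff}
\end{equation}

The rate for production through coupling $i$ and decay through coupling $j$, relative to the SM, is
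\begin{equation}
\mu_{ij}=\kappa_i^2\kappa_j^2\,\frac{\GSM}{\GH}=\frac{\kappa_i^2\kappa_j^2}{\kappa_{\rm H}^2}\,(1-\Bn) .
\label{eq:rate}
\end{equation}
Here $\GSM=4.1$~MeV~\cite{yr4}, and $\kappa_{\rm H}^2$ is the average of the $\kappa_j^2$ weighted with
the SM branching ratios. The rates depend only on the apparent couplings
$\bar\kappa_i=\kappa_i\sqrt{1-\Bn}$, which are the quantities returned by a fit that assumes $\Bn=0$.

\subsection{Doubly-Charged Higgs Bosons}

The $\rm H^{++}W^-W^-$ vertex of mass eigenstate $j$ is written as
${\rm i}\,(2m_{\rm W}^2/v)\,g_j\,g_{\mu\nu}$, and
\begin{equation}
D=\sum_j|g_j|^2 .
\end{equation}
This sum is unchanged by mixing, so it can be evaluated multiplet by multiplet.

The kinetic term of a complex multiplet $\Phi$ contains
$(g^2/2)\,W^+_\mu W^{+\mu}\,\Phi^\dagger T_+^2\Phi$ and its conjugate. The vev has $T_3=m=-Y$. The
components with $T_3=m\pm2$ have the couplings $\sqrt2\,N_\pm v_k/v$, where
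\begin{equation}
N_\pm^2=\left\|T_\pm^2|T,m\rangle\right\|^2=(a/2\mp m)(a/2\mp3m-2) .
\end{equation}
Their contribution to $D$ is $2(N_+^2+N_-^2)p_k$. A real multiplet has one doubly-charged field with
the coupling $2N_+v_k/v$ and $N_+=N_-$, which gives the same expression. Hence
\begin{equation}
D=\sum_k d_kp_k,\qquad d_k=a_k^2-4a_k+3b_k .
\label{eq:D}
\end{equation}
With Eq.~(\ref{eq:masses}) this reproduces the sum rule of Ref.~\cite{ghw},
\begin{equation}
|w|^2=\sum_k a_k^2p_k=1+D .
\label{eq:ww}
\end{equation}

The additional relation needed for Eq.~(\ref{eq:main}) is
\begin{equation}
c^2\ge1-D/2 .
\label{eq:key}
\end{equation}
To prove it, note that every multiplet with $T\ge1$ satisfies
\begin{equation}
d-2b=(a-2)^2+b-4\ge0 .
\label{eq:each}
\end{equation}
Indeed, if $|Y|\ge1$ then $b\ge4$. If $|Y|\le1/2$, then either $T=1$, $Y=0$ and $a=4$, or $T\ge3/2$
and $a\ge7$. Equality holds only for the two triplets, $(a,b)=(4,0)$ and $(2,4)$. Doublets have
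$d=0$, so
\begin{equation}
D=\sum_{T_k\ge1}d_kp_k\ \ge\ 2\sum_{T_k\ge1}b_kp_k=2(1-c^2) ,
\end{equation}
which is Eq.~(\ref{eq:key}). The last step uses the Z mass. The W mass alone would not suffice,
because a real triplet contributes to it and has no doubly-charged component.

For $\rho\ne1$ the same steps give $c^2\ge1/\rho-D/2$ and $|w|^2=4-3/\rho+D$. A deviation of $\rho$
at the per mille level is therefore negligible in what follows.

\subsection{Allowed Coupling Region}

Let $0<D<2$ and $t=D/(2-D)$. Equation~(\ref{eq:key}) states that $|f|^2\le1+t$. For all real $x$ and
$y$, the Cauchy-Schwarz inequality and Eqs.~(\ref{eq:ff}) and~(\ref{eq:ww}) give
\begin{equation}
(x\kf+y\kw)^2\le|xf+yw|^2\le(x+y)^2+t\,x^2+D\,y^2 .
\label{eq:linear}
\end{equation}
The right-hand side is the quadratic form of the positive matrix
\begin{equation}
G=\left(\begin{array}{cc}1+t&1\\1&1+D\end{array}\right),\qquad \det G=t+D+tD=3t .
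\end{equation}
Write $u=(\kf,\kw)^{\rm T}$ and $q=u^{\rm T}G^{-1}u$. The choice $(x,y)^{\rm T}=G^{-1}u$ turns
Eq.~(\ref{eq:linear}) into $q^2\le q$. Thus $q\le1$, or
\begin{equation}
(\kw-\kf)^2+D\kf^2+t\kw^2\le3t .
\end{equation}
Division by $t$ proves Eq.~(\ref{eq:main}).

Three consequences are used below. For $\kf=\kw=\kappa$, Eq.~(\ref{eq:main}) becomes
\begin{equation}
\kappa^2\le\frac{1}{1-D/3} .
\label{eq:flat}
\end{equation}
Without any relation between the couplings, Eq.~(\ref{eq:linear}) with $y=0$ gives
\begin{equation}
\kf^2\le\frac{1}{1-D/2} .
\label{eq:kf}
\end{equation}
Finally, $\kf\kw$ is the value at $n$ of the quadratic form $(fw^{\rm T}+wf^{\rm T})/2$. Its non-zero
eigenvalues are $(f\cdot w\pm|f||w|)/2$, which is the content of Buzano's inequality~\cite{buzano}.
Therefore
\begin{equation}
|\kf\kw|\le P(D)=\frac12\left(1+\sqrt{\frac{1+D}{1-D/2}}\,\right) .
\label{eq:product}
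\end{equation}

The old limit $\kw^2=1+D$ is reached only for $\kw/\kf=1+D$. Such a ratio would be visible in the
relative event rates. A common increase of the couplings would not be visible there, and for small
$D$ Eq.~(\ref{eq:flat}) allows it only one third of the old range.

\subsection{Models Which Fill the Region}

Every point of the region~(\ref{eq:main}) occurs at a global minimum of a renormalizable potential.
Take a doublet $\phi$, a real triplet $\eta^a$ and a complex triplet $\chi^a$ with $Y=1$. These are
the fields of the GM model, but its global symmetry is not imposed (compare Ref.~\cite{kundu}).
Choose the vevs
\begin{equation}
v_1^2=(1-D/2)\,v^2,\qquad v_2^2=Dv^2/16,\qquad v_3^2=Dv^2/8 .
\end{equation}
They satisfy Eqs.~(\ref{eq:masses}) and~(\ref{eq:D}), and give equality in Eq.~(\ref{eq:key}). The
matrix of scalar products of $f$ and $w$ is then exactly $G$. As $n$ runs over the unit sphere in
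three dimensions, its projection on the plane of $f$ and $w$ covers the unit disc. Hence $(\kf,\kw)$
covers the whole region $q\le1$.

It remains to make a given $n$ a mass eigenvector. With $r_1^2=2\phi^\dagger\phi$,
$r_2^2=\eta^a\eta^a$ and $r_3^2=2\chi^{a*}\chi^a$, consider the gauge-invariant potential
\begin{eqnarray}
V&=&\sum_{k,l}C_{kl}\,(r_k^2-v_k^2)(r_l^2-v_l^2)+\epsilon U ,\\
U&=&\sum_a\left[(\eta^a-\alpha\,\phi^\dagger\sigma^a\phi)^2
+|\chi^a-\beta\,\phi^{\rm T}{\rm i}\sigma^2\sigma^a\phi|^2\right] .
\end{eqnarray}
The real constants $\alpha$ and $\beta$ are fixed such that $U=0$ and $r_1=v_1$ imply $r_2=v_2$ and
$r_3=v_3$. For positive definite $C$ and $\epsilon>0$, one has $V\ge0$, and $V$ vanishes on exactly
one gauge orbit. On this orbit the triplets are determined by the doublet, so electromagnetism is
unbroken.

Charge and CP conservation separate the three fields $h_k$ from all others in the mass matrix. Their
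block is
\begin{equation}
M_{kl}=8v_kC_{kl}v_l+\epsilon U_{kl},\qquad U_{kl}=\partial^2U/\partial h_k\partial h_l .
\end{equation}
Choose any positive definite $M$ with $Mn=m_{\rm H}^2n$ and solve for $C$. For small $\epsilon$ the
solution is positive definite, which completes the construction. The $\Hpp$ mass can be raised by a
term $\lambda|\chi^a\sigma^a\phi|^2$ with $\lambda>0$. This term vanishes in the vacuum and does not
change $M$.

The construction shows that Eq.~(\ref{eq:main}) cannot be improved in terms of $D$ alone. It is not
claimed that these models pass all other experimental tests. They have $\kz\ne\kw$ in general, but
little is gained by requiring $\kz=\kw$. The GM couplings in Ref.~\cite{lr} give
$\kappa^2=1/(1-5D/16)$ for $\kf=\kw=\kz$, so the coefficient $1/3$ in Eq.~(\ref{eq:flat}) could
at best be lowered to $5/16$.

\section{Limits from LHC Data}

\subsection{$\rm H^{++}\to W^+W^+$}

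The VBF cross section and the WW partial width of a doubly-charged Higgs boson depend only on its mass
and on $|g_j|$. Limits given for the GM model, where $D=2\sin^2\theta_H$, can therefore be used for
other multiplets~\cite{lr}. For decays into W pairs and masses from 200 to 1500~GeV, the ATLAS upper
limit on $\sin\theta_H$ lies between 0.11 and 0.42 at 95\% CL~\cite{atlas-ssww}. The combination with
the $\rm H^+\to W^+Z$ search~\cite{atlas-comb} is not used, since it relies on custodial symmetry.
The weakest value in the mass range gives
\begin{equation}
D<2\times0.42^2=0.353,\qquad t<0.214 .
\label{eq:Dlimit}
\end{equation}
This limit holds in either of two cases.
\begin{itemize}
\item One doubly-charged state couples to W pairs, as in the GM model, its generalizations~\cite{lr}
and the septet model~\cite{grinstein}. It is heavier than 200~GeV, decays into W pairs, and has a
width below 10\% of its mass $m$. Above 1500~GeV the width condition alone gives $D<0.28$, because
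$\Gamma/m\simeq Dm^2/(32\pi v^2)$~\cite{lr}.
\item Any number of doubly-charged states couple to W pairs, with any decay modes, and all are heavier
than 2.1~TeV. Tree-level unitarity of $\rm W^+W^-$ scattering requires
$\sum_j|g_j|^2m_j^2\le8\pi v^2$ (Eq.~(19) of Ref.~\cite{grinstein}), which implies
Eq.~(\ref{eq:Dlimit}).
\end{itemize}

The rate measurements below are treated as Gaussian, and the lower ends of their 95\% CL intervals
are taken at 1.96 standard deviations. The resulting limits hold at 95\% CL for models which satisfy
Eq.~(\ref{eq:Dlimit}). If the error probability of the $\Hpp$ search is added, the joint confidence
level is at least $100\%-2.5\%-5\%=92.5\%$.

\subsection{Decays into Supersymmetric and Other New Particles}

The Higgs boson could decay into neutralinos, light scalars or other new states. No assumption is
made about their detection, apart from the usual one that they do not contribute to the measured
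SM channels.

\subsubsection{Common Coupling Factor}

If all couplings to SM particles, including the loop-induced ones, are scaled by $\kappa$, every rate
is scaled by $\mu=\kappa^2(1-\Bn)=\kappa^4\GSM/\GH$. Equation~(\ref{eq:flat}) gives
\begin{equation}
\Bn\le1-\mu\,(1-D/3),\qquad \GH\le\frac{\GSM}{\mu\,(1-D/3)^2} .
\end{equation}
ATLAS measures $\mu=0.990^{+0.053}_{-0.051}$~\cite{atlas26}, so that $\mu>0.890$. With
Eq.~(\ref{eq:Dlimit}),
\begin{equation}
\kappa^2<1.133,\qquad \Bn<0.215,\qquad \GH<5.9~{\rm MeV} .
\end{equation}
The cross section for producing new particles in H decays is $\kappa^2\Bn=\kappa^2-\mu$ times the SM
Higgs boson cross section. This factor is below 0.24, compared to 0.46 from $\kappa^2\le1+D$.

\subsubsection{Separate Fermion and Vector Boson Couplings}

A fit with $\kw=\kz$, a common fermion coupling and only SM particles in the loops gives
$\bar\kappa_{\rm W}=1.035\pm0.031$ and $\bar\kappa_{\rm f}=0.95\pm0.05$, with a correlation of
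39\%~\cite{atlas22}. The mean of the two couplings is $0.9925\pm0.0342$, and thus above 0.9255.
Equation~(\ref{eq:linear}) with $x=y=1/2$ gives
\begin{equation}
1-\Bn\ge\frac{(\bar\kappa_{\rm f}+\bar\kappa_{\rm W})^2/4}{1+(t+D)/4}>\frac{0.857}{1.142},
\qquad \Bn<0.25 .
\end{equation}
With the same data, $\kw^2\le1+D$ gives $\Bn<0.30$.

\subsection{Gluon Fusion $\rm gg\to H$ ($\rm H\to WW$)}

Consider one doublet, a CP-even H and no new coloured particles in the gluon fusion loop. The couplings
to fermions, W bosons, Z bosons and photons may all differ. The production cross section scales with
$\kf^2$, and Eq.~(\ref{eq:kf}) gives
\begin{equation}
\sigma({\rm gg\to H})<1.22\,\sigma_{\rm SM}
\end{equation}
for any decay modes of H.

The channels $\rm gg\to H\to WW$ and $\rm WH\to Wb\bar b$, which were central to the Tevatron
search~\cite{sopczak}, both have the relative rate $\mu_{\rm fW}=\kf^2\kw^2\GSM/\GH$.
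Equation~(\ref{eq:product}) gives
\begin{equation}
\GH\le P(D)^2\,\GSM/\mu_{\rm fW},\qquad P(0.353)^2=1.30 .
\end{equation}
For the first channel ATLAS measures $12.4^{+1.3}_{-1.2}$~pb~\cite{atlas-ww}, while
$10.4\pm0.6$~pb is expected in the SM~\cite{atlas-ww22}. The ratio is 1.192 with a downward
uncertainty of 0.134. CMS measures the ratio $0.92^{+0.11}_{-0.10}$~\cite{cms-ww}. The unweighted
mean is 1.056. For any correlation between the experiments, its downward uncertainty is at most
$(0.134+0.10)/2=0.117$. Hence $\mu_{\rm fW}>0.826$ and
\begin{equation}
\GH<6.5~{\rm MeV} .
\end{equation}
Only on-shell rates of H enter, so this limit is not affected by the additional scalar exchange in
$\rm gg\to ZZ$ discussed in Refs.~\cite{logan,stylianou}.

\subsection{$\rm b\bar bA$ and $\rm t\to H^+b$}

Equation~(\ref{eq:key}) also limits the production of CP-odd and singly-charged Higgs bosons. For one
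doublet, the Yukawa couplings are $1/c$ times their SM values. By Eq.~(\ref{eq:masses}), the doublet
has the weight $c^2$ in each Goldstone boson, which leaves $1-c^2$ for the physical states. Let
$\zeta_j$ be their fermion coupling factors, corresponding to $\cot\beta$ in the type-I 2-doublet
model. Then
\begin{equation}
\sum_j|\zeta_j|^2=\frac{1-c^2}{c^2}\le t<0.214 ,
\end{equation}
separately for the CP-odd and the singly-charged states. The $\rm b\bar bA$ and $\rm gg\to A$ cross
sections and the $\rm t\to H^+b$ width are thus below 22\% of their values at $\tan\beta=1$, for any
masses and decay modes of A and $\rm H^+$. This was known for the custodially symmetric
models, where $|\zeta|=\tan\theta_H$~\cite{lr}. It now holds for all larger multiplets.

\subsection{Summary of Limits}

Table~\ref{tab:new} compares the methods with identical rate data. At the weakest point of the $\Hpp$
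search, the known sum rules are less restrictive than off-shell production, whereas
Eq.~(\ref{eq:flat}) is more restrictive. At the most sensitive point, $D<2\times0.11^2=0.024$, the
limits almost coincide with those for doublets and singlets.

\begin{table}[htb]
\renewcommand{\arraystretch}{1.2}
\caption{Upper limits for a common coupling factor, all evaluated with $\mu>0.890$. The off-shell
width limit is converted with $\Bn=1-(\mu\GSM/\GH)^{1/2}$.\label{tab:new}}
\begin{center}
\begin{tabular}{l|c|c|c|c}
Method & $D$ & $\kappa^2$ & $\Bn$ & $\GH$ (MeV) \\ \hline
General sum rule~\cite{ghw}       & 0.353 & 1.353 & 0.342 & 8.4 \\
Custodial sum rule~\cite{lr}      & 0.353 & 1.294 & 0.312 & 7.7 \\
Off-shell production~\cite{cms24} &       &       & 0.293 & 7.3 \\ \hline
Eq.~(\ref{eq:flat}), weakest $\Hpp$ limit   & 0.353 & 1.133 & 0.215 & 5.9 \\
Eq.~(\ref{eq:flat}), strongest $\Hpp$ limit & 0.024 & 1.008 & 0.117 & 4.7 \\ \hline
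Doublets and singlets only        & 0     & 1     & 0.110 & 4.6
\end{tabular}
\end{center}
\end{table}

The numerical limits do not cover an $\Hpp$ boson below 200~GeV. They weaken if it has other decay
modes, since the search then limits the product of $D$ and the WW branching ratio. For several
states, the individual limits on $|g_j|^2$ have to be added. Equation~(\ref{eq:main}) itself remains
valid in these cases. The limits for models with only doublets and singlets, and the direct mass
limits on Supersymmetric particles, are not improved here.

\section{LHC Prospects}

Suppose that all rates of H agree with the SM, while a branching ratio $\Bn<2/3$ is hidden by a common
factor $\kappa^2=1/(1-\Bn)$. Three kinds of new Higgs bosons must then couple to vector boson pairs
with a minimum strength.

\subsection{Doubly-Charged Higgs Bosons}

Equation~(\ref{eq:flat}) requires
\begin{equation}
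D\ge3\Bn ,
\label{eq:nolose}
\end{equation}
which holds trivially also for $D\ge2$. The sum rule alone requires $D\ge\Bn/(1-\Bn)$. For $\Bn=0.1$,
the guaranteed production strength rises from 0.11 to 0.30.

\subsection{Neutral Higgs Bosons}

Let $\xi^2$ be the sum of $\kw^2$ over all neutral Higgs bosons other than H, in analogy to the
reduced rate used at LEP. Equation~(\ref{eq:ww}) gives $\xi^2=1+D-\kappa^2$, and with
Eq.~(\ref{eq:nolose})
\begin{equation}
\xi^2\ge\frac{\Bn\,(2-3\Bn)}{1-\Bn} .
\end{equation}
The minimum is about 0.19 for $\Bn=0.1$, whereas Eq.~(\ref{eq:ww}) alone allows $\xi^2=0$.

\subsection{Singly-Charged Higgs Bosons}

Let $S$ be the summed squared $\rm H^+W^-Z$ coupling in units of $2m_{\rm W}m_{\rm Z}/v$. A second sum
rule~\cite{ghw,grinstein} states that $1+S$ equals the sum of $\kw\kz$ over all neutral Higgs bosons.
By Eq.~(\ref{eq:kin}) this sum is $\sum_ka_kb_kp_k$. Since $a_k\ge2$ for $T_k\ge1$, it is at least
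$c^2+2(1-c^2)$. Together with $\kappa^2\le1/c^2$,
\begin{equation}
S\ge1-c^2\ge\Bn .
\end{equation}
Searches for neutral and singly-charged Higgs bosons can therefore limit $\Bn$ even if the $\Hpp$ boson
escapes detection.

\section{Conclusions}

The doubly-charged Higgs bosons limit the share of the W and Z masses which comes from multiplets
larger than doublets to $D/2$. This leads to the exact allowed region of the Higgs boson couplings to
W bosons and fermions, for any number and size of such multiplets. The room for a common increase of
the couplings is about three times smaller than the known sum rule allows.

Where the $\Hpp$ limit applies, published data give $\Bn<22\%$ and $\GH<5.9$~MeV for a common coupling
factor. For one doublet and unrelated couplings, they give $\sigma({\rm gg\to H})<1.22\,\sigma_{\rm SM}$
and $\GH<6.5$~MeV. These limits will tighten with every improvement of the like-sign W pair search.
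They would cover more models if that search were extended below 200~GeV and to cascade decays.

\section*{References}
\begin{thebibliography}{99}
\bibitem{sopczak} A.~Sopczak, New Physics Searches at the Tevatron and the LHC, hep-ph/0605236.
\bibitem{discovery} ATLAS Collaboration, Phys. Lett. B 716 (2012) 1;
CMS Collaboration, Phys. Lett. B 716 (2012) 30.
\bibitem{atlas26} ATLAS Collaboration, arXiv:2608.07332.
\bibitem{extraction} D.~Zeppenfeld, R.~Kinnunen, A.~Nikitenko and E.~Richter-Was,
Phys. Rev. D 62 (2000) 013009; M.~D\"uhrssen et al., Phys. Rev. D 70 (2004) 113009.
\bibitem{caola} F.~Caola and K.~Melnikov, Phys. Rev. D 88 (2013) 054024.
\bibitem{cms24} CMS Collaboration, arXiv:2409.13663.
\bibitem{cms26} CMS Collaboration, arXiv:2607.23352.
\bibitem{logan} H.E.~Logan, Phys. Rev. D 92 (2015) 075038.
\bibitem{stylianou} P.~Stylianou and G.~Weiglein, arXiv:2603.05020.
\bibitem{gfitter} Y.~Fischer et al., arXiv:2607.09861.
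\bibitem{ghw} J.F.~Gunion, H.E.~Haber and J.~Wudka, Phys. Rev. D 43 (1991) 904.
\bibitem{falkowski} A.~Falkowski, S.~Rychkov and A.~Urbano, arXiv:1202.1532.
\bibitem{grinstein} B.~Grinstein, C.W.~Murphy, D.~Pirtskhalava and P.~Uttayarat, arXiv:1401.0070.
\bibitem{chiang} C.-W.~Chiang, S.~Kanemura and K.~Yagyu, Phys. Rev. D 90 (2014) 115025.
\bibitem{lr} H.E.~Logan and V.~Rentala, arXiv:1502.01275.
\bibitem{gm} H.~Georgi and M.~Machacek, Nucl. Phys. B 262 (1985) 463;
M.S.~Chanowitz and M.~Golden, Phys. Lett. B 165 (1985) 105.
\bibitem{atlas22} ATLAS Collaboration, Nature 607 (2022) 52, arXiv:2207.00092.
\bibitem{anatomy} Value as quoted in: The Anatomy of Electroweak Symmetry Breaking: The Higgs sector
after the LHC, arXiv:2612.19889.
\bibitem{russell} L.~Russell, for the ATLAS and CMS Collaborations, arXiv:2606.05897.
\bibitem{yr4} D.~de Florian et al., arXiv:1610.07922.
\bibitem{buzano} M.L.~Buzano, Rend. Sem. Mat. Univ. Politec. Torino 31 (1974) 405.
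\bibitem{kundu} A.~Kundu, P.~Mondal and P.B.~Pal, Phys. Rev. D 105 (2022) 115026.
\bibitem{atlas-ssww} ATLAS Collaboration, JHEP 04 (2024) 026, arXiv:2312.00420.
\bibitem{atlas-comb} ATLAS Collaboration, Phys. Lett. B 860 (2025) 139137, arXiv:2407.10798.
\bibitem{atlas-ww} ATLAS Collaboration, arXiv:2504.07686.
\bibitem{atlas-ww22} ATLAS Collaboration, arXiv:2207.00338.
\bibitem{cms-ww} CMS Collaboration, arXiv:2206.09466.
\end{thebibliography}

\end{document}
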